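\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak}
\newcommand{\tu}{\widetilde}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Exponents and the lift of the trivial representation]{Exponents and the lift of the trivial representation to a split nonlinear double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the split real form of a simply connected, simply laced, semisimple complex group, with nonlinear double cover $\tu G$. Tsai proved that the constituents of the Kazhdan--Patterson lift of the trivial representation are exactly the genuine small representations of $\tu G$ with infinitesimal character $\rho/2$. We give a short proof which treats all types at once. The multiplicity of a small representation in any virtual character is a single coefficient of that character on the split Cartan subgroup. For the lift, the Weyl denominator formula shows that this coefficient is $\pm1$.
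\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Patterson \cite{KP1}, \cite{KP2} related characters of $GL(n)$ to genuine characters of its nonlinear covers. Adams and Huang \cite{AHu} studied this lifting for $GL(n,\bbR)$ and determined the lifts of the one-dimensional representations. Adams and Herb \cite{AHe} then constructed, for a simply laced real group $G$, an operator $\Lift_G^{\tu G}$ from stable virtual representations of $G$ to genuine virtual representations of a double cover $\tu G$.

Write $\Lift(\bbC)$ for the set of irreducible representations having nonzero coefficient in the lift of the trivial representation $\bbC$. In \cite{Ts1}, Tsai considered two sets of irreducible genuine representations with infinitesimal character $\rho/2$. The set $\prod^s_{\rho/2}(\tu G)$ of \emph{small} representations consists of those with maximal $\tau$-invariant. The set $\prod^{\calO}_{\rho/2}(\tu G)$ consists of those attached to a certain nilpotent orbit $\calO$. Our purpose is to give a simpler proof of the main theorem of \cite{Ts2}.

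\begin{theorem}[Main Theorem]\label{t:main}
Let $G$ be the split real form of a connected, simply connected, semisimple, simply laced complex group, and let $\tu G$ be its nonlinear double cover. Then
\[
\textstyle \Lift(\bbC)=\prod^s_{\rho/2}(\tu G)=\prod^{\calO}_{\rho/2}(\tu G).
\]
Moreover, each of these representations has coefficient $\pm1$ in $\Lift_G^{\tu G}(\bbC)$.
\end{theorem}

The difficult part is to show that every small representation occurs. In \cite{Ts1} and \cite{Ts2}, a list of small representations is built by Cayley transforms, and it is shown to be complete by counting sign representations separately in types $A$, $D$, $E_6$, $E_7$ and $E_8$. The coefficient of each member is then computed from Kazhdan--Lusztig multiplicities for $\tu G$ and a sum over Cartan subgroups. The recent sequel \cite{Ts3} treats nonsplit groups of type $D$, where the equality can fail, again by an explicit list and a count.

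The proof below needs no list, no count and no Kazhdan--Lusztig polynomials. Let $MAN$ be a Borel subgroup of $G$, let $P$ be the weight lattice, and put $\lambda=\rho/2$. On a chamber of the split Cartan subgroup, the numerator of a genuine character with infinitesimal character $\lambda$ is a combination of terms $\Theta_\delta\, e^{-\nu}$, where $\delta$ is an irreducible representation of $\tu M$ and $\nu\in W\lambda$. There are three steps.
\begin{enumerate}
\item In the lift of $\bbC$, the coefficient of $\Theta_\delta\, e^{-w\lambda}$ is $\sgn(w)$ whenever $w\lambda\in\lambda+P$.
\item If $\nu$ is integrally dominant, the coefficient of $\Theta_\delta\, e^{-\nu}$ is the multiplicity of one irreducible representation $\pi(\delta,\nu)$.
\item Every small representation is some $\pi(\delta,\nu)$ with $\nu\in\lambda+P$. The reason is that $\tu{SL}(2,\bbR)$ has no genuine finite-dimensional representation.
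\end{enumerate}

Step (2) is an application of the theory of leading exponents of Casselman and Hecht--Schmid \cite{HS}. Step (3) has a $p$-adic precedent in the exceptional representations of \cite{KP1}, which are likewise controlled by their Jacquet modules. The tensor product argument for the easy inclusion is due to Adams and Huang \cite{AHu} for $GL(n,\bbR)$ and was extended in \cite[Section 4]{Ts2}; we prove it in the form we need. Loke and Savin \cite{LS} studied the same small representations by a different method, through their $\tu K$-types. We use no result of \cite{Ts1} or \cite{Ts2}, and we do not recompute the Langlands parameters found there.

The paper is arranged as follows. Section 2 fixes notation and recalls standard facts on $\tau$-invariants. Section 3 recalls the lifting operator and evaluates it on the split Cartan subgroup. Section 4 contains the easy inclusion and step (1). Steps (2) and (3) are in Section 5, and Section 6 completes the proof.

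\section{Notation}

Let $G$ be as in Theorem \ref{t:main}, with complexified Lie algebra $\fk g$ and maximal compact subgroup $K$. Let $p:\tu G\to G$ be the covering map, with kernel $\{\pm1\}$. As in \cite{AHe}, the cover is nonlinear over every simple factor. A tilde denotes inverse image under $p$, and functions on $G$ are also viewed as functions on $\tu G$. A \emph{representation} is a Harish-Chandra module of finite length. It is \emph{genuine} if $-1\in\tu G$ acts by $-1$. For a virtual representation $X$, we write $\Theta_X$ for its character and $[X:\pi]$ for the coefficient of an irreducible $\pi$.

\subsection{The split Cartan subgroup}
Fix a Borel subgroup $MAN$, where $H=MA$ is a split Cartan subgroup, $A$ is its identity component, and $M=\{h\in H\mid h^2=1\}\subset K$. Let $\fk h$ and $\fk n$ be the complexified Lie algebras of $H$ and $N$. Let $\Phi^+$ be the set of roots in $\fk n$, with half sum $\rho$. Let $W$ be the Weyl group and $P$ the weight lattice. Throughout,
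\[
\lambda=\rho/2 .
\]
Note that $\lambda$ is regular and $-\lambda\in W\lambda$. Since the complex group is simply connected, $M\cong\Hom(P,\pm1)$. Thus each $\eta\in P$ defines a character $e^\eta$ of $H$, and
\begin{equation}\label{e:2P}
e^\eta|_M=1\iff \eta\in 2P .
\end{equation}
The groups $A$ and $N$ lift uniquely to $\tu G$, and $\tu H=\tu M\times A$. Let $\prod_g(\tu M)$ be the set of classes of irreducible genuine representations of the finite group $\tu M$. It is permuted by $W$.

For a simple root $\alpha$, choose a real $\fk{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ with $z_\alpha=e_\alpha-f_\alpha$ in the Lie algebra of $K$. Every root is metaplectic \cite[Section 3]{AHe}, which means that $\exp(2\pi z_\alpha)=-1$ in $\tu G$. Hence, on a genuine representation,
\begin{equation}\label{e:meta}
z_\alpha \text{ is diagonalizable with eigenvalues in } i(\bbZ+\tfrac12).
\end{equation}

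We call $\nu\in\fk h^*$ \emph{integrally dominant} if $\langle\nu,\alpha^\vee\rangle\notin\bbZ_{<0}$ for all $\alpha\in\Phi^+$. For such $\nu$ we have (see \cite[Sections 3.4 and 3.5]{Hum})
\begin{equation}\label{e:max}
w\nu-\nu \text{ is never a nonzero sum of positive roots}\qquad(w\in W).
\end{equation}

\subsection{Characters}
Let $A^-=\{a\in A\mid e^\alpha(a)<1\text{ for all }\alpha\in\Phi^+\}$. Every element of $MA^-$ is regular. For $m\in M$ and $a\in A^-$, the absolute value of the Weyl denominator is
\begin{equation}\label{e:weyl}
|D(ma)|^{\frac12}=e^{-\rho}(a)\prod_{\alpha\in\Phi^+}\bigl(1-e^\alpha(ma)\bigr)
=\sum_{w\in W}\sgn(w)\,e^{\rho-w\rho}(m)\,e^{-w\rho}(a).
\end{equation}
If $X$ is a virtual representation of $G$ or of $\tu G$, its \emph{numerator} $\calN_X$ is the restriction of $|D|^{\frac12}\Theta_X$ to $MA^-$ or to $\tu MA^-$, respectively.

For $\delta\in\prod_g(\tu M)$ and $\nu\in\fk h^*$, let
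\[
I(\delta,\nu)=\Ind_{\tu MAN}^{\tu G}(\delta\otimes e^{-\nu}\otimes1)
\]
be the normalized principal series. It has infinitesimal character $-\nu$. The induced character formula \cite[Section 5]{HS} gives
\begin{equation}\label{e:ps}
\calN_{I(\delta,\nu)}(ma)=\sum_{w\in W}\Theta_{w\delta}(m)\,e^{-w\nu}(a).
\end{equation}
The principal series $I_G(\sigma,\nu)$ of $G$, for a character $\sigma$ of $M$, is defined in the same way and satisfies the same formula.

\subsection{Small representations}
Let $\alpha$ be a simple root of the positive integral root system of $\lambda$. The translation functor $\psi_\alpha$ to the $\alpha$-wall is given by tensoring with a finite-dimensional representation and projecting to a singular infinitesimal character. An irreducible $\pi$ with infinitesimal character $\lambda$ has \emph{maximal $\tau$-invariant} if $\psi_\alpha\pi=0$ for every such $\alpha$. We use the following standard facts, none of which requires the group to be linear.

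\begin{prop}\label{p:tau}
\begin{itemize}
\item[(a)] The functor $\psi_\alpha$ is exact. It sends an irreducible representation with infinitesimal character $\lambda$ to an irreducible representation or to $0$. Inequivalent irreducibles with nonzero images have inequivalent images.
\item[(b)] The algebra $U(\fk g)$ has a unique maximal ideal $\calJ$ with infinitesimal character $\lambda$. An irreducible $\pi$ with infinitesimal character $\lambda$ has maximal $\tau$-invariant if and only if $\Ann\pi=\calJ$.
\item[(c)] The simple $\fk g$-module of highest weight $\nu-\rho$ is annihilated by $\calJ$ if and only if $\nu\in W\lambda$ and $\nu$ is integrally dominant.
\item[(d)] If $\mathcal I\subsetneq\mathcal I'$ are primitive ideals, the associated variety of $\mathcal I'$ has smaller dimension than that of $\mathcal I$.
\end{itemize}
\end{prop}

For (a), see \cite[Section 6]{SV} and \cite[Chapter VII]{KV}. For (b) and (c), see \cite{Du}, \cite[Kapitel 5]{Ja} and \cite{V}. Part (d) is in \cite[Section 3]{BK}.

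The orbit $\calO$ of \cite{Ts1} is defined by requiring $\overline\calO$ to be the associated variety of the annihilator of a small representation, that is, of $\calJ$. The set $\prod^\calO_{\rho/2}(\tu G)$ consists of the irreducible genuine $\pi$ with infinitesimal character $\lambda$ for which $\Ann\pi$ has associated variety $\overline\calO$.

\section{The lifting operator}

A virtual character of $G$ is \emph{stable} if it takes equal values at regular semisimple elements which are conjugate in the complex group. Finite-dimensional representations and the $I_G(\sigma,\nu)$ are stable. For stable $X$, Adams and Herb define
\begin{equation}\label{e:lift}
\Theta_{\Lift_G^{\tu G}(X)}(\tu g)=\sum_{\{h\in G\,\mid\, h^2=p(\tu g)\}}\Delta(h,\tu g)\,\Theta_X(h)
\end{equation}
for regular semisimple $\tu g$. Here $\Delta$ is the canonical transfer factor of \cite[Section 5]{AHe}, into which we absorb their normalizing constant. It does not depend on $X$. We need only the following properties.

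\begin{theorem}[Adams--Herb]\label{t:AH}
Let $X$ be a stable virtual representation of $G$.
\begin{itemize}
\item[(a)] Formula \eqref{e:lift} defines a genuine virtual representation $\Lift_G^{\tu G}(X)$, possibly zero.
\item[(b)] If $X$ has infinitesimal character $\mu$, then every constituent of $\Lift_G^{\tu G}(X)$ has infinitesimal character $\mu/2$.
\item[(c)] The lift of $I_G(\sigma,\nu)$ is $\sum_{\delta\in\prod_g(\tu M)}I(\delta,\nu/2)$ if $\sigma$ is trivial, and is $0$ otherwise.
\end{itemize}
\end{theorem}

Part (a) is the main theorem of \cite{AHe}. For (b), see Section 14 there, or Definition 17.5 and Corollary 19.8. Part (c) is the case of the split Cartan subgroup in that corollary; see also \cite[Section 11]{AHe}.

Part (c) determines the lift of every stable character on $\tu MA^-$.

\begin{lemma}\label{l:split}
Let $X$ be stable, $\tu m\in\tu M$ and $a\in A^-$. Then
\[
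\calN_{\Lift_G^{\tu G}(X)}(\tu m a^2)=\Bigl(\sum_{\delta\in\prod_g(\tu M)}\Theta_\delta(\tu m)\Bigr)\cdot\frac1{|M|}\sum_{m\in M}\calN_X(ma).
\]
\end{lemma}

\begin{proof}
Fix $\tu m$ and $a$. A square root of the regular element $p(\tu m)a^2$ commutes with it, so it lies in $H$, and therefore in $Ma$. By \eqref{e:lift} there is a function $d$ on $M$, independent of $X$, such that
\[
\calN_{\Lift_G^{\tu G}(X)}(\tu m a^2)=\sum_{m\in M}d(m)\,\calN_X(ma).
\]
Put $\hat d(\sigma)=\sum_m d(m)\sigma(m)$ and $t=\sum_\delta\Theta_\delta(\tu m)$. Take $X=I_G(\sigma,\nu)$. By \eqref{e:ps} and Theorem \ref{t:AH}(c),
\[
\sum_{w\in W}\hat d(w\sigma)\,e^{-w\nu}(a)=
\begin{cases}
t\sum_{w\in W} e^{-w\nu}(a)&\text{if }\sigma=1,\\
0&\text{otherwise.}
\end{cases}
\]
Since $a$ is regular, the functions $\nu\mapsto e^{-w\nu}(a)$ are linearly independent. So $\hat d(1)=t$, and $\hat d(\sigma)=0$ for $\sigma\ne1$. Thus $d$ is the constant $t/|M|$.
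\end{proof}

\section{Lifting the trivial representation}

From now on $L=\Lift_G^{\tu G}(\bbC)$. By Theorem \ref{t:AH}, its constituents are genuine and have infinitesimal character $\lambda$.

\begin{prop}\label{p:incl}
$\Lift(\bbC)\subseteq\prod^s_{\rho/2}(\tu G)$.
\end{prop}

\begin{proof}
Let $F$ be a finite-dimensional representation of $G$. If $h^2=p(\tu g)$, then
\[
\Theta_F(\tu g)=\Theta_F(h^2)=\Theta_{S^2F}(h)-\Theta_{\Lambda^2F}(h).
\]
So \eqref{e:lift} gives
\[
L\otimes F=\Lift_G^{\tu G}(S^2F)-\Lift_G^{\tu G}(\Lambda^2F).
\]
Irreducible finite-dimensional representations have regular infinitesimal character. By Theorem \ref{t:AH}(b), so does every constituent of the right side. Hence, for every $\alpha$,
\[
0=\psi_\alpha L=\sum_{\pi}[L:\pi]\,\psi_\alpha\pi .
\]
By Proposition \ref{p:tau}(a), the nonzero $\psi_\alpha\pi$ are distinct irreducibles, so they cannot cancel. Thus $\psi_\alpha\pi=0$ whenever $[L:\pi]\neq0$.
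\end{proof}

Put $W_P=\{w\in W\mid w\lambda\in\lambda+P\}$.

\begin{prop}\label{p:num}
For $\tu m\in\tu M$ and $b\in A^-$,
\[
\calN_L(\tu mb)=\sum_{\delta\in\prod_g(\tu M)}\ \sum_{w\in W_P}\sgn(w)\,\Theta_\delta(\tu m)\,e^{-w\lambda}(b).
\]
\end{prop}

\begin{proof}
Write $b=a^2$ with $a\in A^-$, and apply Lemma \ref{l:split} to $X=\bbC$. The numerator $\calN_\bbC$ is \eqref{e:weyl}. By \eqref{e:2P}, averaging it over $M$ retains exactly the terms with $\rho-w\rho\in2P$, that is, with $w\in W_P$. Finally, $e^{-w\rho}(a)=e^{-w\lambda}(b)$.
\end{proof}

\section{Exponents of representations of $\tu G$}

For a representation $X$ of $\tu G$, the homology groups $H_q(\fk n,X)$ are finite-dimensional $\tu MA$-modules, and $H_0(\fk n,X)=X/\fk nX$. We call $\nu$ an \emph{exponent} of $H_q(\fk n,X)$ if $\rho-\nu$ is a generalized weight of $A$ on it. This is the negative of the convention in \cite{HS}, where the following general results can be found.

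\begin{theorem}[Casselman, Casselman--Osborne, Hecht--Schmid]\label{t:HS}
Let $X$ be a nonzero representation of $\tu G$ with infinitesimal character $\lambda$.
\begin{itemize}
\item[(a)] $H_0(\fk n,X)\neq0$, and the exponents of every $H_q(\fk n,X)$ lie in $W\lambda$.
\item[(b)] \emph{(\cite[Theorem 4.9]{HS})}
$\Hom_{\fk g,\tu K}(X,I(\delta,\nu))\cong\Hom_{\tu MA}(H_0(\fk n,X),\delta\otimes e^{\rho-\nu})$.
\item[(c)] \emph{(\cite[Proposition 2.32]{HS})} If $\nu$ is an exponent of $H_q(\fk n,X)$ with $q>0$, then $H_0(\fk n,X)$ has an exponent $\nu'$ such that $\nu'-\nu$ is a nonzero sum of positive roots.
\item[(d)] \emph{(\cite[Theorem 3.6]{HS})} For $m\in\tu M$ and $a\in A^-$,
\[
\calN_X(ma)=e^{-\rho}(a)\sum_q(-1)^q\tr\bigl(ma\mid H_q(\fk n,X)\bigr).
\]
\end{itemize}
\end{theorem}

By (a) and (d), every genuine virtual representation $X$ with infinitesimal character $\lambda$ has an expansion
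\[
\calN_X(ma)=\sum_{\delta\in\prod_g(\tu M)}\ \sum_{\nu\in W\lambda}c_{\delta,\nu}(X)\,\Theta_\delta(m)\,e^{-\nu}(a).
\]
The functions $\Theta_\delta\,e^{-\nu}$ are linearly independent on $\tu MA^-$. So the coefficients $c_{\delta,\nu}(X)$ are well defined and additive in $X$.

\begin{prop}\label{p:mult}
Let $\delta\in\prod_g(\tu M)$, and let $\nu\in W\lambda$ be integrally dominant. Then $I(\delta,\nu)$ has a unique irreducible subrepresentation $\pi(\delta,\nu)$, and
\[
[X:\pi(\delta,\nu)]=c_{\delta,\nu}(X)
\]
for every genuine virtual representation $X$ with infinitesimal character $\lambda$.
\end{prop}

\begin{proof}
Let $\pi$ be irreducible and genuine with infinitesimal character $\lambda$. By \eqref{e:max} and Theorem \ref{t:HS}(a),(c), $\nu$ is not an exponent of $H_q(\fk n,\pi)$ for $q>0$. By (d), $c_{\delta,\nu}(\pi)$ is therefore the multiplicity of $\delta\otimes e^{\rho-\nu}$ as a composition factor of $H_0(\fk n,\pi)$. Since $\tu M$ is finite and $A$ is central in $\tu MA$, every composition factor of this module is also a quotient of it. So (b) gives
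\[
c_{\delta,\nu}(\pi)\geq0,\qquad\text{and}\qquad c_{\delta,\nu}(\pi)>0\iff\pi\text{ embeds in }I(\delta,\nu).
\]

On the other hand, $\nu$ is regular, so $c_{\delta,\nu}(I(\delta,\nu))=1$ by \eqref{e:ps}. Hence exactly one term in a composition series of $I(\delta,\nu)$ has $c_{\delta,\nu}\neq0$, and for that term the value is $1$. Call it $\pi(\delta,\nu)$. It is the unique irreducible subrepresentation. Any irreducible $\pi$ with $c_{\delta,\nu}(\pi)\ne0$ embeds in $I(\delta,\nu)$, and so is equivalent to $\pi(\delta,\nu)$. This proves the formula for irreducible $X$, and the general case follows by additivity.
\end{proof}

\begin{lemma}\label{l:key}
Let $\pi\in\prod^s_{\rho/2}(\tu G)$. Every exponent $\nu$ of $H_0(\fk n,\pi)$ is integrally dominant and lies in $\lambda+P$.
\end{lemma}

\begin{proof}
Let $\pi^*$ be the full linear dual of $\pi$. By Proposition \ref{p:tau}(b), it is annihilated by the image of $\calJ$ under the principal anti-automorphism of $U(\fk g)$. This image is a maximal ideal with infinitesimal character $-\lambda\in W\lambda$, so it equals $\calJ$.

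Suppose $u\in\pi^*$ is a nonzero vector of weight $\mu-\rho$ killed by $\fk n$. Then the simple quotient of $U(\fk g)u$ is annihilated by $\calJ$. Proposition \ref{p:tau}(c) shows that
\begin{equation}\label{e:hw}
\mu\in W\lambda\ \text{ and }\ \mu\text{ is integrally dominant.}
\end{equation}
The $\fk n$-invariants of $\pi^*$ form the dual of $H_0(\fk n,\pi)$. They therefore contain a vector $v\neq0$ of weight $\nu-\rho$. Thus \eqref{e:hw} holds for $\mu=\nu$.

Let $\alpha$ be a simple root of $\Phi^+$, and suppose that $k=\langle\nu,\alpha^\vee\rangle$ is an integer. Then $k>0$, because $\nu$ is regular and integrally dominant. The vector $f_\alpha^kv$ is killed by $\fk n$ and has weight $s_\alpha\nu-\rho$. As $s_\alpha\nu$ is not integrally dominant, \eqref{e:hw} forces $f_\alpha^kv=0$. So $v$ generates a finite-dimensional module for the $\fk{sl}_2$ spanned by $e_\alpha,h_\alpha,f_\alpha$. On such a module the eigenvalues of $z_\alpha$ lie in $i\bbZ$. But by \eqref{e:meta}, $z_\alpha-ij$ is bijective on $\pi$ for every $j\in\bbZ$, so $z_\alpha$ has no eigenvalue in $i\bbZ$ on $\pi^*$. This is a contradiction.

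Since $2\nu\in W\rho\subset P$, it follows that $\langle\nu,\alpha^\vee\rangle\in\bbZ+\frac12$ for every simple root $\alpha$. Also $\langle\lambda,\alpha^\vee\rangle=\frac12$ for every simple root. Hence $\nu-\lambda\in P$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\pi\in\prod^s_{\rho/2}(\tu G)$. By Theorem \ref{t:HS}(a), $H_0(\fk n,\pi)$ has an irreducible quotient $\delta\otimes e^{\rho-w\lambda}$ with $\delta\in\prod_g(\tu M)$ and $w\in W$. By Lemma \ref{l:key}, $w\lambda$ is integrally dominant and $w\in W_P$. By Theorem \ref{t:HS}(b), $\pi$ embeds in $I(\delta,w\lambda)$, so $\pi=\pi(\delta,w\lambda)$. Propositions \ref{p:mult} and \ref{p:num} now give
\begin{equation}\label{e:coef}
[L:\pi(\delta,w\lambda)]=c_{\delta,w\lambda}(L)=\sgn(w).
\end{equation}
So every small representation occurs in $L$ with coefficient $\pm1$. Together with Proposition \ref{p:incl}, this proves $\Lift(\bbC)=\prod^s_{\rho/2}(\tu G)$.

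For the second equality, let $\pi$ be irreducible and genuine with infinitesimal character $\lambda$. Then $\Ann\pi\subseteq\calJ$. By Proposition \ref{p:tau}(d), the associated variety of $\Ann\pi$ is $\overline\calO$ if and only if $\Ann\pi=\calJ$. By Proposition \ref{p:tau}(b), this holds if and only if $\pi$ is small.
\end{proof}

Equation \eqref{e:coef} holds for every $\delta$ and every $w\in W_P$ with $w\lambda$ integrally dominant. By Proposition \ref{p:incl}, all the resulting representations are small. We have thus obtained the following description, valid in every type.

\begin{prop}
The members of $\prod^s_{\rho/2}(\tu G)$ are exactly the irreducible subrepresentations $\pi(\delta,w\rho/2)$ of the principal series $I(\delta,w\rho/2)$, where $\delta\in\prod_g(\tu M)$, $w\rho-\rho\in2P$, and $w\rho/2$ is integrally dominant. The coefficient of $\pi(\delta,w\rho/2)$ in $\Lift_G^{\tu G}(\bbC)$ is $\sgn(w)$.
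\end{prop}

For example, when $G=SL(n,\bbR)$ the possible $w$ are the identity and, for $n$ even, the permutation $(1\,2)(3\,4)\cdots(n-1\;n)$. This accounts for the signs $1$ and $(-1)^{n/2}$ found in \cite{Ts2}.

\end{document}
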